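\documentclass[a4paper]{article}

\usepackage{amssymb, amsthm, amsmath, esint, enumitem, stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess \, sup}
\newcommand{\locrep}[2]{\llparenthesis #1 \rrparenthesis_{#2}}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\setlist[enumerate, 1]{label = (\roman*), ref = (\roman*)}
\setlist[enumerate, 2]{label = (\alph*), ref = (\alph*)}

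\begin{document}

\title{A short proof of the Katzourakis--Moser theorem on supremal functionals and $1$-currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider the vector-valued maps whose derivative has least $L^\infty$-norm under a Dirichlet
condition. Katzourakis and Moser found a $1$-current along which all of these maps agree, and
which is non-zero, normal, and of least mass under a natural condition on the boundary data.
We give an elementary proof of their theorem. The current comes from the Hahn--Banach theorem,
and its properties follow from two explicit comparison maps. Neither $p$-harmonic approximation
nor regularity theory is needed.
\end{abstract}

\section{Introduction}

Fix $n, N \in \N$, a bounded domain $\Omega \subseteq \R^n$ with smooth boundary, and a Lipschitz map
$u_0 \colon \R^n \to \R^N$. Let $\A = u_0 + W_0^{1, \infty}(\Omega; \R^N)$ be the set of
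Lipschitz maps $\overline{\Omega} \to \R^N$ that equal $u_0$ on $\partial \Omega$. With the
Frobenius norm on $\R^{N \times n}$, put
\[
E_\infty(u) = \esssup_\Omega |Du|, \qquad e_\infty = \inf_{\A} E_\infty, \qquad
e_\infty' = \esssup_{\partial \Omega} |D'u_0|.
\]
Here $D'u_0$ is the tangential derivative, and the last supremum refers to the Hausdorff measure
$\Ha^{n - 1}$. By a \emph{minimiser} we mean a map $u \in \A$ with $E_\infty(u) = e_\infty$.
Minimisers exist, by the Arzel\`a--Ascoli theorem and the weak* lower semicontinuity of the
$L^\infty$-norm, but there may be many.

For $N = 1$, Aronsson \cite{Aronsson:67} described the set where all minimisers agree, and Evans and
Yu \cite{Evans-Yu:05} studied a measure attached to the problem by $p$-harmonic approximation.
Katzourakis and Moser \cite{KM} extended the latter theory to every $N$ and gave it a geometric form.
This note contains a short proof of their main theorem. Two definitions are needed to state it.
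We identify an $N$-tuple of $1$-forms with a field of $(N \times n)$-matrices.

\begin{definition}[Currents]
An \emph{$N$-tuple of $1$-currents} is a continuous linear functional $T$ on
$C_0^\infty(\R^n; \R^{N \times n})$. Its \emph{boundary} is given by $\partial T(\phi) = T(D\phi)$ for
$\phi \in C_0^\infty(\R^n; \R^N)$. The \emph{joint masses} of $T$ and $\partial T$ are
\[
\M(T) = \sup_{|\omega| \le 1} T(\omega) \quad \text{and} \quad
\M(\partial T) = \sup_{|\phi| \le 1} \partial T(\phi).
\]
If both are finite, then $T$ is called \emph{normal}.
\end{definition}

When $\M(T) < \infty$, the Riesz representation theorem provides a Radon measure $\|T\|$, of total mass
$\M(T)$, and a matrix field $\vec{T}$ with $|\vec{T}| = 1$ such that
$T(\omega) = \int \omega : \vec{T} \, d\|T\|$. Likewise, if $T$ is normal and compactly supported,
then $\partial T$ is a measure, and $\partial T(\phi)$ is defined for all continuous $\phi$.

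\begin{definition}[Local $L^2$-representative]
Let $\mu$ be a Radon measure on $\Omega$, let $f \in L_{\mathrm{loc}}^1(\Omega)$, and let
$g \in L_{\mathrm{loc}}^2(\mu)$, both possibly matrix-valued. We write $g = \locrep{f}{\mu}$ if
\[
\lim_{\epsilon \searrow 0} \int_K |\eta_\epsilon * f - g|^2 \, d\mu = 0
\]
for all compact $K \subset \Omega$ and all $\eta \in C_0^\infty(\R^n)$ of integral $1$, where
$\eta_\epsilon(x) = \epsilon^{-n} \eta(x/\epsilon)$.
\end{definition}

We also set $|Du|^\star(x) = \lim_{r \searrow 0} \esssup_{B_r(x) \cap \Omega} |Du|$.

\begin{theorem}[Katzourakis and Moser {\cite[Theorem 4]{KM}}] \label{thm:main}
There is an $N$-tuple of $1$-currents $T$ with $\M(T) < \infty$ for which the following statements hold.
\begin{enumerate}
\item \label{itm:support} $\supp T \subseteq \overline{\Omega}$ and $\supp \partial T \subseteq \partial \Omega$.
\item \label{itm:derivative} Every minimiser $u$ satisfies
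\begin{enumerate}
\item $|Du|^\star = e_\infty$ at $\|T\|$-almost every point of $\Omega$, and
\item $\locrep{Du}{\|T\|} = e_\infty \vec{T}$.
\end{enumerate}
\item \label{itm:unique} All minimisers have the same restriction to $\supp T$.
\item \label{itm:gap} In the case $e_\infty' < e_\infty$, moreover,
\begin{enumerate}
\item \label{itm:normal} $T$ is normal;
\item \label{itm:interior} $\|T\|(\partial \Omega) = 0$ and $\|T\|(\Omega) > 0$;
\item \label{itm:optimal} $\partial T(u_0) = e_\infty \M(T)$;
\item \label{itm:minimal} $\M(T) \le \M(S)$ for every normal $N$-tuple of $1$-currents $S$ with
$\supp S \subseteq \overline{\Omega}$ and $\partial S = \partial T$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{KM} obtains $T$ from $p$-harmonic maps as $p \to \infty$ and establishes strong
convergence in the sense of Hutchinson's measure-function pairs \cite{Hutchinson:86}. This gives a
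geodesic equation for $T$, from which \ref{itm:unique} is deduced. For \ref{itm:gap}, the $p$-harmonic
system is regularised in turn, so that the regularity theorems of Uhlenbeck \cite{Uhlenbeck:77} and of
Kristensen and Mingione \cite{Kristensen-Mingione:10} justify a Pohozaev identity. That identity bounds
the flux through $\partial \Omega$, and a separate hole-filling argument shows that
$\|T\|(\partial \Omega) = 0$.

None of these steps occurs below. We take $T$ from a Hahn--Banach functional on $L^\infty$, and we test
this functional with two modifications of a minimiser $u$. The first mollifies $u$ away from the
boundary. It gives \ref{itm:derivative}, and then \ref{itm:unique} follows from the product rule. The
second composes $u$ with a map that collapses the layer
$\Omega_r = \set{x \in \Omega}{\dist(x, \partial \Omega) < r}$ onto $\partial \Omega$. This raises $E_\infty$
by at most $O(r)$, but brings the derivative in the layer down to $e_\infty' + O(r)$. All four parts of
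\ref{itm:gap} follow from this one observation. It also gives the quantitative statements
\begin{equation} \label{eq:bounds}
\M(T) = 1, \qquad \M(\partial T) \le \frac{\kappa e_\infty}{e_\infty - e_\infty'}, \qquad
\|T\|(\Omega_r) \le \frac{\kappa e_\infty r}{e_\infty - e_\infty'} \quad (0 < r < R),
\end{equation}
where $\kappa$ and $R$ depend only on $\Omega$.

The proof occupies Sections \ref{sct:multipliers}--\ref{sct:proof}. When $e_\infty' = e_\infty$, the
theorem allows $T = 0$, and it is pointed out in \cite{KM} that the particular current constructed there
can still be informative. Section \ref{sct:p-harmonic} therefore checks that our proof applies to that
current too. We do not revisit the further results of \cite{KM}, such as the structure theorem for $T$.

Several of our ingredients have precedents. The duality between mass and $L^\infty$-norms goes back at least to
Federer \cite{Federer:74}, and \ref{itm:gap}\ref{itm:minimal} is proved, here as in \cite{KM}, by a
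calibration argument \cite{Harvey-Lawson:82}. Backus \cite{Backus:24, Backus:25} studies this duality
in codimension one. Functionals on $L^\infty$ serve as Lagrange multipliers for gradient constraints in
work of Chiad\`o Piat and Percivale \cite{ChiadoPiat-Percivale:94}. Closest in method are Bungert and
Korolev \cite{Bungert-Korolev:22}, who use convex duality in place of the limit $p \to \infty$ for a
scalar eigenvalue problem with zero boundary values. Another approach that avoids this limit, based on
semi-derivatives, is due to Katzourakis \cite{Katzourakis:26}. From \cite[Section 2]{KM} we take the
expansion of the square in \eqref{eq:square} and the idea of weighting a test function by a function of the
difference of two minimisers. Our collapsing map deforms the domain along the same kind of vector field
that enters the Pohozaev identity in \cite[Section 4]{KM}. The ideas of \cite{KM} have since been
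developed by Ignat and Moser \cite{Ignat-Moser:25} and by Moser \cite{Moser:26}; the latter paper
concerns manifolds without boundary and again uses $p$-harmonic approximation. We are not aware of a
previous proof of Theorem \ref{thm:main} other than the original one.

\begin{notation}
We write $A : B$ for the Frobenius inner product and $|B|_\op$ for the operator norm, so that
$|AB| \le |A| \, |B|_\op$. The norm of $L^\infty(\Omega)$ is $\|\cdot\|_\infty$. Maps in $\A$ are extended by
$u_0$ to Lipschitz maps on $\R^n$. We fix a non-negative $\rho \in C_0^\infty(B_1(0))$ of integral $1$.
\end{notation}

\section{Multipliers and the currents they induce} \label{sct:multipliers}

We begin with the construction of $T$.

\begin{definition}[Multiplier]
A \emph{multiplier} is a linear functional $\Lambda$ on $L^\infty(\Omega; \R^{N \times n})$, of norm at
most $1$, such that $\Lambda(Dv) = e_\infty$ for all $v \in \A$.
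\end{definition}

\begin{lemma}
A multiplier exists.
\end{lemma}

\begin{proof}
By definition, $e_\infty$ is the distance in $L^\infty$ from $Du_0$ to the subspace
$\{D\phi \colon \phi \in W_0^{1, \infty}(\Omega; \R^N)\}$. The Hahn--Banach theorem gives a functional of
norm at most $1$ that vanishes on this subspace and takes the value $e_\infty$ at $Du_0$.
\end{proof}

From now on, $\Lambda$ is an arbitrary multiplier, and $T$ is the current that it \emph{induces}:
\[
T(\omega) = \Lambda(\omega|_\Omega), \qquad \omega \in C_0^\infty(\R^n; \R^{N \times n}).
\]
Then $\M(T) \le 1$ and $\supp T \subseteq \overline{\Omega}$. Taking differences of maps in $\A$, we have
\begin{equation} \label{eq:closed}
\Lambda(D\phi) = 0 \quad \text{for all } \phi \in W_0^{1, \infty}(\Omega; \R^N),
\end{equation}
and so $\supp \partial T \subseteq \partial \Omega$. Both of our estimates come from the inequality
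\begin{equation} \label{eq:comparison}
\Lambda(F) = \Lambda(Dv + F) - e_\infty \le \|Dv + F\|_\infty - e_\infty,
\end{equation}
which holds for all $v \in \A$ and all $F \in L^\infty(\Omega; \R^{N \times n})$.

\section{Mollifying in the interior} \label{sct:interior}

Our first choice of $v$ in \eqref{eq:comparison} identifies the derivative of a minimiser along $T$.
No assumption on $e_\infty'$ is made in this section.

\begin{proposition} \label{prp:derivative}
If $u$ is a minimiser, then $\locrep{Du}{\|T\|} = e_\infty \vec{T}$, and $|Du|^\star = e_\infty$ at
$\|T\|$-almost every point of $\Omega$.
\end{proposition}

\begin{proof}
Let $\eta \in C_0^\infty(\R^n)$ have integral $1$, and assume first that $\eta \ge 0$. Set
$u_\epsilon = \eta_\epsilon * u$. Given a compact set $K \subset \Omega$, choose
$\chi \in C_0^\infty(\Omega)$ with $0 \le \chi \le 1$ and $\chi = 1$ on $K$. For
$\omega \in C_0^\infty(\R^n; \R^{N \times n})$ with $|\omega| \le 1$, let
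\[
v = u + \chi (u_\epsilon - u) \in \A \quad \text{and} \quad F = \chi (e_\infty \omega - Du_\epsilon).
\]
Then
\[
Dv + F = (1 - \chi) Du + \chi e_\infty \omega + (u_\epsilon - u) \otimes D\chi.
\]
This has norm at most $e_\infty + \delta_\epsilon$, where
$\delta_\epsilon = \|u_\epsilon - u\|_\infty \|D\chi\|_\infty \to 0$ as $\epsilon \searrow 0$.
Since $F$ is smooth, \eqref{eq:comparison} gives $T(F) \le \delta_\epsilon$. We take the supremum over
$\omega$ and obtain
\[
\int \chi \bigl(e_\infty - Du_\epsilon : \vec{T}\bigr) \, d\|T\| \le \delta_\epsilon.
\]
For small $\epsilon$, we have $|Du_\epsilon| = |\eta_\epsilon * Du| \le e_\infty$ on $\supp \chi$, and therefore
\begin{equation} \label{eq:square}
\int_K |Du_\epsilon - e_\infty \vec{T}|^2 \, d\|T\|
\le 2e_\infty \int \chi \bigl(e_\infty - Du_\epsilon : \vec{T}\bigr) \, d\|T\|
\le 2e_\infty \delta_\epsilon \to 0.
\end{equation}

If $\eta$ changes sign, choose $\theta \in C_0^\infty(\R^n)$ with $\theta \ge |\eta|$, and let $b$ be its
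integral. Then \eqref{eq:square} applies to the kernels $(\eta + \theta)/(1 + b)$ and $\theta/b$. By
linearity, $\eta_\epsilon * Du$ converges to $(1 + b) e_\infty \vec{T} - b e_\infty \vec{T} = e_\infty \vec{T}$
in the same sense. This proves the first claim.

Now take $\eta = \rho$. By \eqref{eq:square}, there is a sequence $\epsilon_j \searrow 0$ such that
$|Du_{\epsilon_j}(x)| \to e_\infty$ for $\|T\|$-almost every $x \in K$. The second claim follows,
because $|Du_\epsilon(x)| \le \esssup_{B_\epsilon(x)} |Du| \le e_\infty$ for small $\epsilon$.
\end{proof}

\begin{corollary} \label{cor:unique}
If $u$ and $v$ are minimisers, then $u = v$ on $\supp T$.
\end{corollary}

\begin{proof}
Let $w = u - v$, which vanishes outside $\Omega$. If $e_\infty = 0$, then $w = 0$, so we assume that
$e_\infty > 0$. Set $u_\epsilon = \rho_\epsilon * u$ and $w_\epsilon = \rho_\epsilon * w$; these converge
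uniformly to $u$ and $w$. Let $h \in C_0^\infty(\R^N)$ be non-negative and vanish on some ball
$B_{2\delta}(0)$. For small $\epsilon$, the function $h(w_\epsilon)$ is supported in the compact set
$K = \{|w| \ge \delta\} \subset \Omega$. Thus \eqref{eq:closed}, applied to $\phi = h(w_\epsilon) u_\epsilon$, gives
\[
0 = \int_K \Bigl(h(w_\epsilon) Du_\epsilon + u_\epsilon \otimes \bigl(Dh(w_\epsilon) Dw_\epsilon\bigr)\Bigr) : \vec{T} \, d\|T\|.
\]
By Proposition \ref{prp:derivative}, applied to both minimisers, $Du_\epsilon \to e_\infty \vec{T}$ and
$Dw_\epsilon \to 0$ in $L^2(K, \|T\|)$. In the limit, we find that $e_\infty \int h(w) \, d\|T\| = 0$.
Hence the continuous function $h(w) \ge 0$ vanishes on $\supp T$. As $h$ can be chosen positive at any
given point of $\R^N \setminus \{0\}$, it follows that $w = 0$ on $\supp T$.
\end{proof}

\section{Collapsing a boundary layer} \label{sct:boundary}

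We now assume that $e_\infty' < e_\infty$ and construct the second comparison map.

Let $d$ be the signed distance to $\partial \Omega$, positive in $\Omega$, and let $\pi$ be the nearest
point projection onto $\partial \Omega$. By the tubular neighbourhood theorem, we can find $R > 0$ and
$X \in C_0^\infty(\R^n; \R^n)$, with $|X| \le 1$, such that $(\pi, d)$ is a diffeomorphism from
$\{|d| < R\}$ onto $\partial \Omega \times (-R, R)$ and
\[
X(x) = \nabla d(x), \qquad \pi(x) = x - d(x) X(x) \qquad \text{when } |d(x)| < R.
\]
Put $\kappa = \sup |DX|_\op$, and decrease $R$ so that $\kappa R < 1$. For $0 < r < R$, define
\[
\Phi_r(x) = x - \min\{d(x), r\} \, X(x).
\]
This Lipschitz map equals $\pi$ on $\{|d| \le r\}$ and moves the points of $\{d > r\}$ by at most $r$.
Hence it maps the neighbourhood $\{d > -r\}$ of $\overline{\Omega}$ into $\overline{\Omega}$, and it fixes
$\partial \Omega$ pointwise. We choose a minimiser $u$ and set
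\[
v_r = u \circ \Phi_r \quad \text{on } \{d > -r\}.
\]
Then $v_r$ is Lipschitz continuous, and its restriction to $\overline{\Omega}$ belongs to $\A$.

\begin{lemma} \label{lem:collapse}
Almost everywhere,
\[
|Dv_r| \le
\begin{cases}
(1 + \kappa r) e_\infty' & \text{in } \{|d| < r\}, \\
(1 + \kappa r) e_\infty & \text{in } \{d \ge r\}.
\end{cases}
\]
\end{lemma}

\begin{proof}
In $\{|d| < r\}$, we have $v_r = u_0 \circ \pi$. The preimage under $\pi$ of an $\Ha^{n - 1}$-null set
is a Lebesgue null set, so $Dv_r = (D'u_0 \circ \pi) D\pi$ almost everywhere by Rademacher's theorem.
Moreover, $D\pi = I - X \otimes X - d \, DX$, where $I - X \otimes X$ is an orthogonal projection.
Thus $|D\pi|_\op \le 1 + \kappa r$.

In $\{d > r\}$, the map $\Phi_r$ agrees with $\mathrm{id} - rX$, which is a diffeomorphism of $\R^n$
because $\kappa r < 1$. Hence $Dv_r = (Du \circ \Phi_r)(I - r DX)$ almost everywhere, and
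$|I - r DX|_\op \le 1 + \kappa r$. The hypersurface $\{d = r\}$ is a null set.
\end{proof}

The lemma has two consequences. The first says that $\Lambda$ gives weight $O(r)$ to the layer
$\Omega_r$. We write $C = \kappa e_\infty/(e_\infty - e_\infty')$.

\begin{corollary} \label{cor:layer}
If $0 < r < R$ and $F \in L^\infty(\Omega; \R^{N \times n})$ vanishes outside $\Omega_r$, then
$\Lambda(F) \le Cr \|F\|_\infty$.
\end{corollary}

\begin{proof}
By homogeneity, we may assume that $\|F\|_\infty = e_\infty - e_\infty'$. Lemma \ref{lem:collapse}
then shows that $\|Dv_r + F\|_\infty \le (1 + \kappa r) e_\infty$. Hence
$\Lambda(F) \le \kappa r e_\infty$ by \eqref{eq:comparison}.
\end{proof}

\begin{corollary} \label{cor:calibration}
If $S$ is a normal $N$-tuple of $1$-currents with $\supp S \subseteq \overline{\Omega}$ and
$\supp \partial S \subseteq \partial \Omega$, then $\partial S(u_0) \le e_\infty \M(S)$.
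\end{corollary}

\begin{proof}
For $\epsilon < r$, the map $\rho_\epsilon * v_r$ is defined and smooth near $\overline{\Omega}$, with
derivative bounded by $(1 + \kappa r) e_\infty$. On $\partial \Omega$, it converges uniformly to $u_0$ as
$\epsilon \searrow 0$. Therefore,
\[
\partial S(u_0) = \lim_{\epsilon \searrow 0} \int D(\rho_\epsilon * v_r) : \vec{S} \, d\|S\|
\le (1 + \kappa r) e_\infty \M(S).
\]
Now let $r \searrow 0$.
\end{proof}

\section{Assembling the proof} \label{sct:proof}

We can now show that the current induced by any multiplier has all the required properties.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound $\M(T) \le 1$ and statement \ref{itm:support} were obtained in Section \ref{sct:multipliers}.
Statement \ref{itm:derivative} is Proposition \ref{prp:derivative}, and \ref{itm:unique} is
Corollary \ref{cor:unique}. It remains to prove \ref{itm:gap}, so let $e_\infty' < e_\infty$ and $0 < r < R$.

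Applying Corollary \ref{cor:layer} to smooth fields supported in the open set $\{d < r\}$, we see that
$\|T\|(\Omega_r \cup \partial \Omega) \le Cr$. Hence $\|T\|(\partial \Omega) = 0$.

Next, let $\phi \in W^{1, \infty}(\Omega; \R^N)$ and $\zeta_r = \max\{1 - d/r, 0\}$. Since
$\phi - \zeta_r \phi$ vanishes on $\partial \Omega$, identity \eqref{eq:closed} and Corollary \ref{cor:layer} give
\[
\Lambda(D\phi) = \Lambda\bigl(D(\zeta_r \phi)\bigr) \le C \bigl(\|\phi\|_\infty + r \|D\phi\|_\infty\bigr).
\]
Letting $r \searrow 0$, and doing the same for $-\phi$, we obtain
\begin{equation} \label{eq:continuity}
|\Lambda(D\phi)| \le C \|\phi\|_\infty.
\end{equation}
In particular, $\M(\partial T) \le C$, which proves \ref{itm:normal}. Now choose
$\phi_j \in C_0^\infty(\R^n; \R^N)$ converging to $u_0$ uniformly on $\overline{\Omega}$. Inequality
\eqref{eq:continuity}, applied to $\phi_j - u_0$, implies that
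\[
\partial T(u_0) = \lim_{j \to \infty} \Lambda(D\phi_j) = \Lambda(Du_0) = e_\infty.
\]

Finally, let $S$ be as in \ref{itm:minimal}. Then $e_\infty = \partial S(u_0) \le e_\infty \M(S)$ by
Corollary \ref{cor:calibration}. As $e_\infty > 0$, it follows that
\[
\M(S) \ge 1 \ge \M(T).
\]
This proves \ref{itm:minimal}. The choice $S = T$ shows that $\M(T) = 1$, which gives \ref{itm:optimal}.
It also gives $\|T\|(\Omega) = 1$, completing the proof of \ref{itm:interior} and of \eqref{eq:bounds}.
\end{proof}

\section{The $p$-harmonic limit} \label{sct:p-harmonic}

This last section is not needed for Theorem \ref{thm:main}. It shows that the current of \cite{KM} is,
up to a positive factor, among those treated above.

Assume that $e_\infty > 0$. For $2 \le p < \infty$, let $u_p$ minimise
$E_p(u) = (\fint_\Omega |Du|^p \, dx)^{1/p}$ in $u_0 + W_0^{1, p}(\Omega; \R^N)$. Then $e_p = E_p(u_p)$
is positive, because $u_0$ is not constant on $\partial \Omega$. Define
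\[
\Lambda_p(F) = e_p^{1 - p} \fint_\Omega |Du_p|^{p - 2} Du_p : F \, dx.
\]
The current constructed in \cite{KM} is of the form
\begin{equation} \label{eq:p-limit}
T_\infty(\omega) = \lim_{\ell \to \infty} e_{p_\ell} \Lambda_{p_\ell}(\omega|_\Omega),
\qquad \omega \in C_0^\infty(\R^n; \R^{N \times n}),
\end{equation}
for a sequence $p_\ell \to \infty$ along which these limits exist.

\begin{proposition}
Every current of the form \eqref{eq:p-limit} equals $e_\infty T$, where $T$ is induced by a multiplier.
Consequently, it satisfies statements \ref{itm:support}--\ref{itm:gap} of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
We first recall the standard proof that $e_p \to e_\infty$ (cf.\ \cite[Section 3]{KM}). By H\"older's
inequality, $e_p$ increases to a limit $e_* \le e_\infty$, and $E_q(u_p) \le e_*$ for $q \le p$. Along some
sequence $p \to \infty$, the maps $u_p$ therefore converge, weakly in every $W^{1, q}$ and uniformly, to a
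map $u$ with $E_q(u) \le e_*$ for all $q < \infty$. Then $u \in \A$ and $e_\infty \le E_\infty(u) \le e_*$.

By H\"older's inequality again, $\Lambda_p$ has norm at most $1$ on $L^\infty$. For $v \in \A$, the
Euler--Lagrange equation of $u_p$, tested with $v - u_p$, reads $\Lambda_p(Dv) = e_p$. The
Banach--Alaoglu theorem provides a weak* cluster point $\Lambda$ of $(\Lambda_{p_\ell})_{\ell \in \N}$, of
norm at most $1$. It satisfies $\Lambda(F) = \lim_{\ell \to \infty} \Lambda_{p_\ell}(F)$ whenever this limit
exists. Hence $\Lambda$ is a multiplier, and $T_\infty(\omega) = e_\infty \Lambda(\omega|_\Omega)$. The
statements of Theorem \ref{thm:main} are unaffected when $T$ is multiplied by a positive number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronsson:67}
G.~Aronsson, \emph{Extension of functions satisfying Lipschitz conditions}, Ark. Mat. \textbf{6} (1967), 551--561.

\bibitem{Backus:24}
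A.~Backus, \emph{An $\infty$-Laplacian for differential forms, and calibrated laminations}, arXiv:2404.02215, 2024.

\bibitem{Backus:25}
A.~Backus, \emph{The max flow/min cut theorem for currents and laminations}, arXiv:2501.00974, 2025.

\bibitem{Bungert-Korolev:22}
L.~Bungert and Y.~Korolev, \emph{Eigenvalue problems in $\mathrm{L}^\infty$: optimality conditions, duality, and
relations with optimal transport}, Comm. Amer. Math. Soc. \textbf{2} (2022), 345--373.

\bibitem{ChiadoPiat-Percivale:94}
V.~Chiad\`o Piat and D.~Percivale, \emph{Generalized Lagrange multipliers in elastoplastic torsion},
J. Differential Equations \textbf{114} (1994), 570--579.

\bibitem{Evans-Yu:05}
L.~C. Evans and Y.~Yu, \emph{Various properties of solutions of the infinity-Laplacian equation},
Comm. Partial Differential Equations \textbf{30} (2005), 1401--1428.

\bibitem{Federer:74}
H.~Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. \textbf{24} (1974), 351--407.

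\bibitem{Harvey-Lawson:82}
R.~Harvey and H.~B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{Hutchinson:86}
J.~E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature},
Indiana Univ. Math. J. \textbf{35} (1986), 45--71.

\bibitem{Ignat-Moser:25}
R.~Ignat and R.~Moser, \emph{Asymptotic minimality of one-dimensional transition profiles in Aviles-Giga type models:
an approach via $1$-currents}, arXiv:2508.13753, 2025.

\bibitem{Katzourakis:26}
N.~Katzourakis, \emph{Semi-differentiability of generalised $L^\infty$ envelopes with applications to supremal
functionals}, arXiv:2609.27918, 2026.

\bibitem{KM}
N.~Katzourakis and R.~Moser, \emph{Minimisers of supremal functionals and mass-minimising $1$-currents},
Calc. Var. Partial Differential Equations \textbf{64} (2025), Paper No. 26. (Numbering refers to the arXiv version.)

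\bibitem{Kristensen-Mingione:10}
J.~Kristensen and G.~Mingione, \emph{Boundary regularity in variational problems},
Arch. Ration. Mech. Anal. \textbf{198} (2010), 369--455.

\bibitem{Moser:26}
R.~Moser, \emph{A characterisation of $\infty$-harmonic maps in terms of $1$-currents}, arXiv:2606.10897, 2026.

\bibitem{Uhlenbeck:77}
K.~Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. \textbf{138} (1977), 219--240.

\end{thebibliography}

\end{document}
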